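\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ket}[1]{|#1\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\begin{flushleft}
{\Large\textbf{On the Fredholm determinant for the domain wall\\[6pt]
six-vertex model: a short proof}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}
\hrule
\vspace{.2in}
\noindent\textbf{Abstract}
\bigskip

The Fredholm determinant representation of Colomo and Pronko for the
six-vertex model with domain wall boundary conditions is derived directly from
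the definition of the model. The number of columns of the lattice is allowed to
vary. The partition function is then multilinear in $N$ quantities attached to
the rows, and its coefficients are fixed by the fact that $N$ paths cannot
leave the lattice through fewer than $N$ columns. No use is made of Korepin's
recursion, of the Izergin or Hankel determinants, or of any orthogonality
relation.

\vspace{.2in}
\hrule

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Domain wall boundary conditions (DWBC) for the six-vertex model go back to
Korepin \cite{K-82}, who characterized the inhomogeneous partition function by
a recursion in the size of the lattice. Izergin \cite{I-87} solved the
recursion by a determinant, whose homogeneous limit is a Hankel determinant
\cite{ICK-92}. Starting from the latter, and developing a method of Slavnov
\cite{S-00}, Colomo and Pronko \cite{CP-04} expressed the partition function as
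the Fredholm determinant of an integrable kernel, and also as an explicit
finite determinant. Here we give a short and self-contained proof of their
result.

We describe the model in terms of paths. An edge of the $N\times N$ lattice is
called occupied ($1$) if its arrow points left or down, and empty ($0$)
otherwise. A vertex converts the occupation numbers of its (left, bottom) edges
into those of its (top, right) edges. In the numbering of \cite{CP-04}, the
six possibilities and their weights are
\begin{equation}\label{vertices}
\begin{array}{cccccc}
00\to00 & 11\to11 & 01\to10 & 10\to01 & 01\to01 & 10\to10\\[2pt]
\mathsf w_1 & \mathsf w_2 & \mathsf w_3 & \mathsf w_4 & \mathsf w_5 & \mathsf w_6
\end{array}
\end{equation}
The occupied edges thus form paths running up and to the right. Under DWBC the
left and top boundary edges are occupied, and the other boundary edges are
empty. The partition function is the sum of $\prod_i\mathsf w_i^{n_i}$ over all
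configurations, $n_i$ being the number of vertices of type $i$.

Every such configuration satisfies
\begin{equation}\label{counts}
n_6-n_5=N\;,\qquad n_3=n_4\;.
\end{equation}
The first relation holds because types 6 and 5 alternate along each row, with
type 6 first and last. For the second, note that one path starts in each row
and one ends in each column, so that there are $1+2+\dots+N$ occupied edges of
each direction. The horizontal ones are the left edges of the vertices of types
2, 4, 6, and the vertical ones are the top edges of those of types 2, 3, 6.

For complex $\lambda$ and $\eta$, put $\phi_\pm=\lambda\pm\eta$, assume that
$\sin\phi_+\ne0$, and let
\begin{equation}
\beta=\frac{\sin\phi_-}{\sin\phi_+}\;,\qquad
\gamma=\frac{\sin2\eta}{\sin\phi_+}\;,\qquad
\zeta=\ee^{-2\ii\eta}\;.
\end{equation}
We write $\tilde Z_N$ for the partition function with the weights
\begin{equation}\label{weights}
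\mathsf w_1=\mathsf w_2=1\;,\quad
\mathsf w_3=\mathsf w_4=\beta\;,\quad
\mathsf w_5=\ee^{-\ii\phi_-}\gamma\;,\quad
\mathsf w_6=\ee^{\ii\phi_-}\gamma\;.
\end{equation}
By \eqref{counts}, the usual symmetric weights $\sin\phi_+$, $\sin\phi_-$,
$\sin2\eta$ give the partition function
$Z_N=(\sin\phi_+)^{N^2}\ee^{-\ii N\phi_-}\tilde Z_N$.

The main theorem of \cite{CP-04} states that, for $N\geqslant1$,
$0<\Re\phi_+<\pi$ and any complex $\phi_-$,
\begin{equation}\label{fredholm}
\tilde Z_N=\det(\mathcal I-\zeta\mathcal W_N)\;,
\end{equation}
where $\mathcal W_N$ is the integral operator on the real line with kernel
\begin{equation}\label{kernel}
\mathcal W_N(x,y)=N\,\frac{P_N(x)P_{N-1}(y)-P_{N-1}(x)P_N(y)}{x-y}\;
\frac{\ee^{2\phi_+y}}{1+\ee^{2\pi y}}
\end{equation}
and $P_n(x)=P_n^{(1/2)}(x;\phi_-)$ are the Meixner--Pollaczek polynomials. Its
finite form, which needs only $\sin\phi_+\neq0$, is
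\begin{equation}\label{finite}
\tilde Z_N={\det}_N(I-\zeta W)\;,\qquad
W_{jk}=\sum_{n=0}^{\min(j,k)}\binom jn\binom kn
\beta^{2n+1}\gamma^{j+k-2n}\;,
\end{equation}
with $j,k=0,\dots,N-1$. We prove both formulae, together with the other forms
of the kernel and the fermionic trace formula given in \cite{CP-04}.

Most of the work behind \eqref{fredholm} is contained in the Hankel formula,
which \cite{CP-04} takes as known. To prove it, one establishes the symmetry,
degree and recursion properties of the inhomogeneous partition function, checks
them for Izergin's determinant, and resolves a $0/0$ limit in two sets of
parameters. Behrend, Di Francesco and Zinn-Justin \cite{BDZ-12} obtained a
binomial determinant of the type \eqref{finite} by generating functions, again
starting from Izergin's formula. We borrow their use of generating functions
and of a fractional linear change of variable.

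Other routes to determinants for this model are known. Kostov \cite{K-12}, for
rational weights, and Foda and Wheeler \cite{FW-12}, for trigonometric ones,
obtained a determinant for a rectangular lattice as a limit of Slavnov's scalar
product formula. The closest work to ours is that of Minin, Pronko and Tarasov
\cite{MPT-23}. They prove the square case of that determinant, in an arbitrary
basis of polynomials, by constructing null Bethe vectors and showing
inductively that the resulting equations have a unique solution. Further
approaches use a Korepin-type recursion with free boundaries
\cite[App.~C]{ABW-21}, a linear system derived from the Yang--Baxter algebra
\cite{BPS-23}, or an operator formula combined with an antisymmetrization
identity \cite{AF-21}.

Our proof also passes through the Kostov--Foda--Wheeler determinant. The new
point is the argument for it in Section~2, which we have not seen elsewhere.
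This argument keeps $N$ fixed and needs no recursion, no degree estimate and no
Bethe vectors. It rests on the commutativity of the transfer matrices (checked
in the Appendix) and on the absence of configurations when there are too few
columns. The answer appears as the determinant of a dilation operator. In
Section~3 we write this operator in a suitable basis, which gives
\eqref{finite}. In Section~4 a single Euler integral turns \eqref{finite} into
\eqref{fredholm}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The partition function on a rectangular lattice}

Take $N$ rows, numbered from the bottom, and any number $M\geqslant0$ of
columns. Let the left boundary edges be occupied and the right and bottom ones
empty, and sum over the states of the top edges. All $N$ paths have to leave
through the top. Hence for $M=N$ we recover DWBC, and for $M<N$ there is no
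configuration at all.

Fix $t\ne0,1$ and distinct numbers $u_1,\dots,u_N$ such that $u_i\ne tu_j$ for
all $i,j$. Attach $u_i$ to the $i$th row, and attach to the columns any numbers
$v_1,\dots,v_M$ outside $\{tu_1,\dots,tu_N\}$. At the crossing of a row $u$
with a column $v$ we use the stochastic weights \cite{GS-92,FW-12}
\begin{equation}\label{stochastic}
(\mathsf w_1,\dots,\mathsf w_6)=(1,\;1,\;tb,\;b,\;1-tb,\;1-b)\;,\qquad
b=b(u,v)=\frac{u-v}{tu-v}\;.
\end{equation}
For given left and bottom edges, the weights of the possible outcomes add up to
one. Denote the partition function by $Z$, and put
\begin{equation}
Q(u)=\prod_{j=1}^M(u-v_j)\;,\qquad
\alpha_i=\prod_{j=1}^M b(u_i,v_j)=\frac{Q(u_i)}{Q(tu_i)}\;.
\end{equation}
Let $D=\diag(\alpha_1,\dots,\alpha_N)$. Let $S$ be the $N\times N$ matrix that
sends the vector $(p(u_i))_i$ to $(p(tu_i))_i$ for every polynomial $p$ of
degree less than $N$. We claim that
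\begin{equation}\label{rectangle}
Z={\det}_N(I-DS)\;.
\end{equation}
In the basis of monomials, this is the Kostov--Foda--Wheeler formula.

For a subset $A$ of $[N]=\{1,\dots,N\}$ write
$\alpha_A=\prod_{i\in A}\alpha_i$. We shall see that both sides of
\eqref{rectangle} have the following two properties:
\begin{enumerate}
\item[(a)] they are of the form $1+\sum_{A\ne\emptyset}c_A\,\alpha_A$, with
coefficients $c_A$ that do not depend on $M$ or on $v_1,\dots,v_M$;
\item[(b)] they vanish whenever $M<N$.
\end{enumerate}

These properties determine the coefficients. Indeed, given a nonempty $A$, take
the lattice whose columns carry the parameters $u_j$, $j\notin A$. It has fewer
than $N$ columns, and $\alpha_i\neq0$ exactly when $i\in A$. So (b) becomes
\begin{equation}
1+\sum_{\emptyset\ne B\subseteq A}c_B\,\alpha_B=0\;,\qquad \alpha_A\ne0\;,
\end{equation}
which expresses $c_A$ through the coefficients of the proper subsets of $A$.

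For the determinant, (a) is the expansion in principal minors of $S$. If $M<N$,
then $Q$ has degree less than $N$, so the vector $(Q(u_i))_i$ is nonzero and is
fixed by $DS$. This gives (b).

For $Z$ we already know (b), and only (a) remains. Let $T(v)$ be the transfer
matrix of one column, with empty bottom edge and arbitrary top edge. Its entry
$T(v)_{B,A}$ is the weight of the column when the occupied edges lie in the
rows $A$ on the left and in the rows $B$ on the right. Then
\begin{equation}\label{transfer}
Z=\bigl[T(v_M)\cdots T(v_1)\bigr]_{\emptyset,[N]}\;.
\end{equation}
The vertical edge above row $k$ has occupation number
$|A\cap[k]|-|B\cap[k]|$. These numbers cannot be negative, so all the matrices
$T(v)$ are triangular in one and the same ordering of the subsets. For $B=A$
all vertical edges are empty, and therefore
\begin{equation}\label{diagonal}
T(v)_{A,A}=\prod_{i\in A}b(u_i,v)\;.
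\end{equation}
(Such a spectrum is familiar from the diagonal entries of the monodromy matrix,
see, e.g., \cite{MPT-23}.) The $2^N$ rational functions \eqref{diagonal} have
different sets of zeros, so $T(v_0)$ has simple spectrum for some $v_0$. Let
$\Pi_A$ be its spectral projectors. Each $T(v)$ commutes with $T(v_0)$ (see the
Appendix), and hence is a polynomial in $T(v_0)$. By triangularity, this
polynomial takes $T(v_0)_{A,A}$ to $T(v)_{A,A}$. Thus
$T(v)=\sum_A T(v)_{A,A}\,\Pi_A$, and \eqref{transfer} becomes
\begin{equation}
Z=\sum_{A\subseteq[N]}(\Pi_A)_{\emptyset,[N]}\;\alpha_A\;.
\end{equation}
Finally, $T(v_0)$ fixes the basis vector $\ket\emptyset$. It also fixes the row
vector $(1,\dots,1)$, because the weights are stochastic. Hence
$\Pi_\emptyset=\ket\emptyset\,(1,\dots,1)$, and the constant term of $Z$ is
$1$. This proves (a), and with it \eqref{rectangle}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
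\section{The homogeneous model and the finite determinant}

Both sides of \eqref{finite} are continuous in $\lambda$ and $\eta$, so we may
assume that $\sin\phi_-\neq0$ and $\sin2\eta\ne0$. Take $M=N$ and
\begin{equation}
t=\zeta^{-2}\;,\qquad v_1=\dots=v_N=v=c^2\;,\qquad c=\ee^{-\ii\phi_-}\;.
\end{equation}
The numbers $1$, $t$, $v$ are then distinct, and
\begin{equation}\label{dictionary}
\frac{1-v}{t-v}=\zeta\beta\;,\qquad
\frac{c\,(t-1)}{t-v}=\gamma\;,\qquad
\frac{1-tv}{t-v}=\beta^2-\gamma^2\;.
\end{equation}
At $u=1$ the weights \eqref{stochastic} are
$(1,1,\zeta^{-1}\beta,\zeta\beta,c\gamma,c^{-1}\gamma)$. Since $n_3=n_4$, they
give the same partition function as \eqref{weights}. So $Z\to\tilde Z_N$ when
all the $u_i$ tend to $1$.

Let $\mathcal F$ be the space of functions $f=p/Q$, with $p$ a polynomial of
degree less than $N$, and take the $u_i$ distinct and close to $1$. The matrix
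$DS$ sends $(Q(u_i)f(u_i))_i$ to $(Q(u_i)f(tu_i))_i$. It therefore represents
the operator $L$ on $\mathcal F$ defined by
\begin{equation}\label{L}
(Lf)(u_i)=f(tu_i)\;,\qquad i=1,\dots,N\;.
\end{equation}
In other words, $Q\cdot Lf$ is the Lagrange interpolation polynomial of the
function $Q(u)f(tu)$, which is analytic near $u=1$. When the nodes tend to $1$,
this polynomial tends to the Taylor polynomial. Hence
\begin{equation}\label{Llimit}
\tilde Z_N=\det(I-L)\;,\qquad (Lf)(u)=f(tu)+O\bigl((u-1)^N\bigr)\;.
\end{equation}

To find the matrix of $L$, introduce
\begin{equation}
s=c\,\frac{u-1}{u-v}\;,\qquad f_k(u)=\frac{s^k}{u-v}\;.
\end{equation}
The functions $f_0,\dots,f_{N-1}$ form a basis of $\mathcal F$, and $s$ is a
local coordinate at $u=1$. By \eqref{Llimit}, the entry $L_{jk}$ is the
coefficient of $s^j$ in $(u-v)f_k(tu)$. Substituting $u=(c-vs)/(c-s)$ and using
\eqref{dictionary}, we find
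\begin{equation}
\frac{u-v}{tu-v}=\frac{\zeta\beta}{1-\gamma s}\;,\qquad
c\,\frac{tu-1}{tu-v}=\gamma+\frac{\beta^2s}{1-\gamma s}\;,
\end{equation}
and so
\begin{equation}\label{column}
(u-v)f_k(tu)
=\frac{\zeta\beta}{1-\gamma s}
\left(\gamma+\frac{\beta^2s}{1-\gamma s}\right)^{k}
=\zeta\sum_{n=0}^k\binom kn
\frac{\beta^{2n+1}\gamma^{k-n}s^n}{(1-\gamma s)^{n+1}}\;.
\end{equation}
The coefficient of $s^j$ is $\zeta W_{jk}$, and \eqref{finite} is proved.
Summing the geometric series in $k$, we also obtain
\begin{equation}\label{Wgen}
\sum_{j,k\geqslant0}W_{jk}\,s^jr^k
=\frac{\beta}{1-\gamma(s+r)+(\gamma^2-\beta^2)\,sr}\;.
\end{equation}

The trace formula of \cite{CP-04} is a restatement of \eqref{finite}. Define
$N\times N$ matrices by $(J_+)_{jk}=j\,\delta_{j,k+1}$, $J_-=J_+^T$ and
$(J_0)_{jk}=(j+\frac12)\delta_{jk}$. Since
$(\ee^{\gamma J_+})_{jn}=\binom jn\gamma^{j-n}$, the sum in \eqref{finite} is
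the matrix product $W=\ee^{\gamma J_+}\beta^{2J_0}\ee^{\gamma J_-}$. For any
matrix $X$, the determinant $\det(I+X)$ is the trace of the operator induced by
$X$ on the exterior algebra of $\mathbb C^N$, that is, on the Fock space of $N$
fermions. Therefore
\begin{equation}
\tilde Z_N=\Tr\Bigl[(-\zeta)^{\hat N}\,
\ee^{\gamma\hat J_+}\,\beta^{2\hat J_0}\,\ee^{\gamma\hat J_-}\Bigr]\;,
\end{equation}
where $\hat J=\sum_{j,k}J_{jk}\,\hat c_j^\dagger\hat c_k$ and $\hat N$ is the
fermion number.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Fredholm determinant and its other forms}

We need only the generating function and the recurrence of the
Meixner--Pollaczek polynomials \cite[\S1.7]{KS-98}:
\begin{gather}
\sum_{n\geqslant0}P_n(x)s^n
=(1-s\ee^{\ii\phi_-})^{-1/2+\ii x}\,(1-s\ee^{-\ii\phi_-})^{-1/2-\ii x}\;,
\label{Pgen}\\
(n+1)P_{n+1}(x)
=\bigl[2x\sin\phi_-+(2n+1)\cos\phi_-\bigr]P_n(x)-nP_{n-1}(x)\;.
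\end{gather}
Both hold for all complex $\phi_-$. The recurrence gives, by telescoping, the
Christoffel--Darboux identity
\begin{equation}\label{CD}
N\,\frac{P_N(x)P_{N-1}(y)-P_{N-1}(x)P_N(y)}{x-y}
=2\sin\phi_-\sum_{n=0}^{N-1}P_n(x)P_n(y)\;,
\end{equation}
which also defines the left-hand side at $x=y$. Thus the kernel \eqref{kernel}
has finite rank. For a kernel $\sum_{n<N}g_n(x)h_n(y)$ with all products
$h_jg_k$ integrable, the Fredholm series terminates and equals
${\det}_N(\delta_{jk}-\int h_jg_k)$. So \eqref{fredholm} follows from
\eqref{finite} once we show that
\begin{equation}\label{moments}
W_{jk}=2\sin\phi_-\int_{-\infty}^{\infty}P_j(x)P_k(x)\,
\frac{\ee^{2\phi_+x}}{1+\ee^{2\pi x}}\,\dd x\;.
\end{equation}

For small $s$ and $r$ put
$F_\pm=(1-s\ee^{\pm\ii\phi_-})(1-r\ee^{\pm\ii\phi_-})$, and let $\theta$ be the
small number with $\ee^{2\ii\theta}=F_-/F_+$. By \eqref{Pgen},
\begin{equation}
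\sum_{j,k\geqslant0}P_j(x)P_k(x)\,s^jr^k=\frac{\ee^{2\theta x}}{\sqrt{F_+F_-}}\;.
\end{equation}
We now apply Euler's integral
\begin{equation}\label{euler}
\int_{-\infty}^{\infty}\frac{\ee^{2\phi x}}{1+\ee^{2\pi x}}\,\dd x
=\frac1{2\sin\phi}\;,\qquad 0<\Re\phi<\pi\;,
\end{equation}
at $\phi=\phi_++\theta$. It converges uniformly for small $s$ and $r$, so
Taylor coefficients may be taken under the integral sign. The generating
function of the right-hand side of \eqref{moments} is therefore
\begin{align}
\frac{\sin\phi_-}{\sqrt{F_+F_-}\,\sin(\phi_++\theta)}
&=\frac{2\ii\sin\phi_-}{\ee^{\ii\phi_+}F_--\ee^{-\ii\phi_+}F_+}
\notag\\
&=\frac{\sin\phi_-}{\sin\phi_+-(s+r)\sin2\eta+sr\sin(2\eta-\phi_-)}\;.
\end{align}
This is \eqref{Wgen}, because
$\sin\phi_+\sin(2\eta-\phi_-)=\sin^22\eta-\sin^2\phi_-$. The proof of
\eqref{fredholm} is complete.

Three other kernels $\mathcal V_N$ with
$\tilde Z_N=\det(\mathcal I-\mathcal V_N)$ are given in \cite{CP-04}. The first
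two involve the Meixner polynomials
$M_n(z)={}_2F_1(-n,-z;1;1-\ee^{-2\ii\phi_-})$, which satisfy
$P_n(x)=\ee^{\ii n\phi_-}M_n(-\frac12-\ii x)$ \cite[\S1.7]{KS-98}. Write
\begin{equation}
G(z,w)=N\ee^{2\ii N\phi_-}\bigl[M_N(z)M_{N-1}(w)-M_{N-1}(z)M_N(w)\bigr]\;.
\end{equation}
The first kernel, on the real line and for $0<\Re\phi_+<\pi$, is
\begin{equation}
\mathcal V_N(x,y)=\frac{G(-\ii x/2,-\ii y/2)}{x-y}\;
\frac{\ee^{\phi_+y}}{1-\ee^{\pi y}+\ii0}\;.
\end{equation}
Its contour passes below the pole at $y=0$ and can be moved to
$\mathbb R-\ii$. There we have
$2\,\mathcal V_N(2x-\ii,2y-\ii)=\zeta\mathcal W_N(x,y)$, so the two Fredholm
determinants agree.

For $\Im\phi_+>0$ we replace \eqref{euler} by the geometric series
\begin{equation}
-\ii\sum_{m\geqslant0}\ee^{2\phi x_m}=\frac1{2\sin\phi}\;,\qquad
x_m=\ii\,(m+\tfrac12)\;,\qquad\Im\phi>0\;.
\end{equation}
The same calculation then proves \eqref{moments} with the integral replaced by
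$-\ii\sum_mP_j(x_m)P_k(x_m)\ee^{2\phi_+x_m}$. By \eqref{CD}, this gives the
discrete kernel suited to the ferroelectric and antiferroelectric regimes,
\begin{equation}
\mathcal V_N(m,m')=-\frac{G(m,m')}{m-m'}\;\ee^{2\ii\phi_+m'}\;,\qquad
m,m'=0,1,2,\dots
\end{equation}

In the rational limit, where $\phi_\pm\to0$ with $\xi=\phi_-/\phi_+$ fixed,
formula \eqref{finite} holds with $\zeta=1$, $\beta=\xi$ and $\gamma=1-\xi$.
The Laguerre polynomials have the generating function
$\sum_nL_n(z)s^n=(1-s)^{-1}\ee^{-zs/(1-s)}$ \cite[\S1.11]{KS-98}. Hence the
numbers $\xi\int_0^\infty L_j(\xi y)L_k(\xi y)\,\ee^{-y}\,\dd y$ have the
generating function $\xi/[(1-s)(1-r)+\xi(s+r-2sr)]$, which is again
\eqref{Wgen}. This gives the kernel of \cite{S-00} on the positive half-line,
\begin{align}
\mathcal V_N(x,y)&=\xi\sum_{n=0}^{N-1}L_n(\xi x)L_n(\xi y)\,\ee^{-y}
\notag\\
&=-N\,\frac{L_N(\xi x)L_{N-1}(\xi y)-L_{N-1}(\xi x)L_N(\xi y)}{x-y}\;\ee^{-y}\;.
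\end{align}

We close by noting that Izergin's formula, which was the starting point of
\cite{CP-04}, is here a by-product. For $M=N$ and generic $v_j$, the functions
$1/(u-v_j)$ form a basis of $\mathcal F$. In this basis \eqref{rectangle} and
\eqref{L} read
\begin{equation}
Z={\det}_N\left[\frac1{u_i-v_j}-\frac1{tu_i-v_j}\right]\bigg/
{\det}_N\left[\frac1{u_i-v_j}\right]\;,
\end{equation}
which is Izergin's determinant divided by Cauchy's.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

For completeness we give the standard proof \cite[Chs.~9 and 12]{B-82} that the
transfer matrices commute. Read as in \eqref{vertices}, the weights
\eqref{stochastic} form the operator $R(u,v)=I-b(u,v)E$ on
$\mathbb C^2\otimes\mathbb C^2$, where
\begin{equation}
E\ket{00}=E\ket{11}=0\;,\quad E\ket{10}=e\;,\quad E\ket{01}=-te\;,\quad
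e=\ket{10}-\ket{01}\;.
\end{equation}
On a product of three spaces, let the subscript $1$ refer to the first two
factors and the subscript $2$ to the last two. We have $Ee=(1+t)e$. Also,
$E_1E_2$ multiplies $e\otimes\ket0$ and $e\otimes\ket1$ by $t$, and $E_2E_1$
does the same to $\ket0\otimes e$ and $\ket1\otimes e$. This gives the
Temperley--Lieb relations
\begin{equation}
E_i^2=(1+t)E_i\;,\qquad E_1E_2E_1=tE_1\;,\qquad E_2E_1E_2=tE_2\;.
\end{equation}
Put $b=b(u,v)$, $b'=b(u,v')$ and $b''=b(v,v')$, for generic $v$ and $v'$. By
these relations, the two sides of the Yang--Baxter equation
\begin{equation}\label{YBE}
R_1(v,v')\,R_2(u,v')\,R_1(u,v)=R_2(u,v)\,R_1(u,v')\,R_2(v,v')
\end{equation}
differ by $\kappa\,(E_2-E_1)$, where $\kappa=b+b''-b'-(1+t)bb''+tbb'b''$. Now
\begin{equation}
(t-1)\kappa=(1-b)(1-b'')(1-tb')-(1-tb)(1-tb'')(1-b')\;,
\end{equation}
and this vanishes because the ratio $(1-b)/(1-tb)$ equals $u/v$, while the
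corresponding ratios for $b''$ and $b'$ equal $v/v'$ and $u/v'$. So \eqref{YBE}
holds.

Consider the two adjacent columns that represent $T(v')T(v)$, and attach a
vertex $R(v,v')$ to their top edges. Its outputs are summed over, so the total
weight does not change. By \eqref{YBE} the extra vertex can be moved down
through all the rows, which exchanges $v$ and $v'$. At the bottom it acts on
two empty edges and contributes the factor $1$. Hence $T(v')T(v)=T(v)T(v')$ for
generic $v$ and $v'$, and by continuity wherever both matrices are defined.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
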